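\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title[Harnack and log-Sobolev inequalities for singular SPDEs]{Harnack and logarithmic Sobolev inequalities for transition semigroups associated to singular stochastic partial differential equations}
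\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a cylindrical Wiener process on a torus of dimension $d$ and side $L$, and let $F:\R^n\to\R^n$ be a coercive polynomial of odd degree $m$, with $d=2$ or $d=m=3$. We study the transition semigroup $P(t)$ of the renormalized equation
\[dX=(\Delta X+F(X))\,dt+dW.\]
The map $F$ need not be small or a gradient, and the dynamical $\Phi^4_3$ model is a particular case. We prove a local Harnack inequality with power which is uniform in the initial data and in the volume. We deduce that all transition probabilities have densities with respect to the invariant measure $\nu$ which lie between $\exp(\pm CL^dt^{-(m+1)/(m-1)})$ for $t\le1$. The power of $t$ is optimal. If the leading part of $F$ is strictly dissipative, we prove that $\nu$ satisfies the logarithmic Sobolev inequality, without assuming reversibility.
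\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\in\R},\PP)$ be a filtered probability space. For $L\in\N$ let $\T_L=(\R/L\Z)^d$, and let $W$ be a two-sided cylindrical Wiener process on $L^2(\T_L;\R^n)$. We consider the system
\begin{equation}\label{spde}
dX(t,x)=\big(\Delta X(t,x)+F(X(t,x))\big)dt+dW(t),\qquad X(0,x)=x,
\end{equation}
under the following assumptions.

\begin{hyp}\label{hyp0}
\begin{enumerate}[\rm(a)]
\item Either $d=2$ and $m\ge3$ is odd, or $d=m=3$.
\item $F:\R^n\to\R^n$ is a polynomial of degree $m$, with homogeneous part $F_m$ of top degree. If $d=3$, then $F-F_3$ is affine.
\item $\langle F_m(u),u\rangle<0$ for every $u\ne0$.
\end{enumerate}
\end{hyp}

We fix $\kappa\in(0,10^{-3}m^{-2}]$ and set
\[
\alpha:=\frac{d-2}2+\kappa,\qquad \gamma:=\frac2{m-1},\qquad \theta:=\gamma+1=\frac{m+1}{m-1}.
\]
The solutions are distributions in the H\"older--Besov space $\X:=\C^{-\alpha}(\T_L;\R^n)$. They are defined by mollifying the noise, adding divergent counterterms to $F$ and passing to the limit (see Section \ref{sec:ren}). They do not explode (Proposition \ref{global}), and they define the transition semigroup
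\[P(t)\varphi(x):=\E[\varphi(X(t,x))],\qquad t\ge0,\ x\in\X,\ \varphi\in B_b(\X).\]

For function-valued equations with dissipative drift, the analysis of such semigroups is well developed. Bignamini and Ferrari \cite{BF} proved the logarithmic Sobolev and Poincar\'e inequalities and hypercontractivity for non-gradient drifts of polynomial growth. Harnack inequalities in the sense of Wang \cite{W97} are proved in \cite{ABF,DRW}, and ultraboundedness in \cite{DRW}. These results depend on a one-sided Lipschitz bound for the drift. Renormalization destroys that bound already for $F(u)=-u^3$. Our aim is to recover the theory for \eqref{spde}.

Let $\Lambda\subseteq\T_L$ be a non-empty union of closed unit cubes with integer vertices. We denote by $\mathcal B_\Lambda$ the $\sigma$-algebra on $\X$ generated by the maps $x\mapsto\langle x,e\rangle$, with $e$ smooth and supported in $\Lambda$. Our first result is the following.

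\begin{thm}\label{harnack}
Assume Hypotheses \ref{hyp0}. There exist $p>1$ and $C>0$, independent of $L$ and $\Lambda$, such that
\begin{equation}\label{har}
\big(P(t)\varphi(x)\big)^p\le\exp\big(C|\Lambda|t^{-\theta}\big)\,P(t)\varphi^p(x')
\end{equation}
for all $t\in(0,1]$, all $x,x'\in\X$ and all bounded $\mathcal B_\Lambda$-measurable $\varphi\ge0$.
\end{thm}

The constant does not involve the distance between $x$ and $x'$. For $\Lambda=\T_L$ this allows us to remove the power.

\begin{thm}\label{kernel}
Assume Hypotheses \ref{hyp0}. Then $P(t)$ has a unique invariant probability measure $\nu$. There exists $C$, independent of $L$, such that
\begin{equation}\label{two}
e^{-CL^dt^{-\theta}}\int_\X\varphi\,d\nu\le P(t)\varphi(x)\le e^{CL^dt^{-\theta}}\int_\X\varphi\,d\nu
\end{equation}
for all $t\in(0,1]$, $x\in\X$ and non-negative $\varphi\in B_b(\X)$. Moreover $P(t)$ converges to $\nu$ exponentially fast in the operator norm from $L^1(\X,\nu)$ to $L^\infty(\X,\nu)$. Its generator in $L^2(\X,\nu)$ has compact resolvent and a spectral gap.
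\end{thm}

Thus $P(t)$ is ultracontractive and satisfies the classical Harnack inequality $\sup P(t)\varphi\le C_t\inf P(t)\varphi$. The exponent $\theta$ cannot be lowered (Proposition \ref{sharp}).

To our knowledge Theorems \ref{harnack} and \ref{kernel} are new even for the scalar $\Phi^4_2$ and $\Phi^4_3$ equations. For these equations one knows bounds which are uniform in the initial datum \cite{MoW,MW,TW}. One also knows the strong Feller property, full support and exponential ergodicity \cite{HM,HS,TW}. These give absolute continuity, but no bound on the densities. Estimates for the linearized flow are proved in \cite{DHYZ,KT}. For the generator of $\Phi^4_2$ see \cite{Nag} and the references therein.

For the logarithmic Sobolev inequality we ask for dissipativity, but only of the leading part of the drift.

\begin{hyp}\label{hyp1}
Hypotheses \ref{hyp0} hold, and $\langle DF_m(u)w,w\rangle<0$ for all $u,w\in\R^n\setminus\{0\}$.
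\end{hyp}

Let $\mathcal{FC}^1_b(\X)$ be the set of functions $\varphi(x)=f(\langle x,e_1\rangle,\dots,\langle x,e_k\rangle)$, with $f\in C^1_b(\R^k)$ and $e_i$ smooth. We denote by $\D\varphi$ the gradient in $L^2(\T_L;\R^n)$ and by $\|\cdot\|$ the norm of this space. As usual, $\Ent_\nu(\psi)=\int\psi\ln\psi\,d\nu-\int\psi\,d\nu\,\ln\int\psi\,d\nu$.

\begin{thm}\label{lsi}
Assume Hypotheses \ref{hyp1} and fix $L$. There exist $C,t_*>0$ such that, for every $\varphi\in\mathcal{FC}^1_b(\X)$,
\begin{equation}\label{LSI}
\Ent_\nu(\varphi^2)\le C\int_\X\|\D\varphi\|^2d\nu .
\end{equation}
In particular $\nu$ satisfies the Poincar\'e inequality. Furthermore, for $t\in(0,t_*]$, $x\in\X$ and smooth $h$,
\begin{gather}
P(t)(\varphi^2\ln\varphi^2)-P(t)\varphi^2\,\ln P(t)\varphi^2\le Ct\,P(t)\|\D\varphi\|^2,\label{locLSI}\\
\Ent_\nu(\varphi^2)\le Ct\int_\X\|\D\varphi\|^2d\nu+Ct^{-\theta}\int_\X\varphi^2d\nu,\label{superLSI}\\
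|P(t)\varphi(x+h)-P(t)\varphi(x)|\le C\|h\|\int_0^1\big(P(t)\|\D\varphi\|\big)(x+sh)\,ds.\label{BE}
\end{gather}
\end{thm}

Bauerschmidt and Dagallier \cite{BD} proved \eqref{LSI} for the scalar $\Phi^4_2$ and $\Phi^4_3$ measures. For the sine-Gordon and sinh-Gordon measures see \cite{BB,Radu} and \cite{ABBD}. These proofs start from the Gibbs formula for the measure, and \cite{BD} also uses correlation inequalities. In Theorem \ref{lsi} there is in general no formula for $\nu$, and $P(t)$ is not symmetric. We know of no earlier logarithmic Sobolev inequality in this situation for a singular equation. On the other hand, the constant in \cite{BD} is uniform in $L$ at high temperature, while ours depends on $L$.

We describe the proofs and the earlier ideas they use. Theorem \ref{harnack} is proved by coupling by change of measure \cite{ATW}, with a feedback whose rate blows up at the final time, as in \cite{W11}. At small scales the noise is weak. As in \cite{CG}, this yields local a priori bounds, of the kind first obtained in \cite{MoW}. We derive them after a multiplicative change of unknown, which is a matrix version of the one in \cite{JP}. The new point is a balance which holds at every scale. The noise is atypical in a cylinder of size $\ell$ with probability at most $\exp(-c\ell^{d-2-2\gamma})$, while a suitably truncated feedback spends there an energy at most $C\ell^{d-2-2\gamma}$. So the total cost of the coupling has an exponential moment.

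For Theorem \ref{lsi} we bound the linearized flow \emph{conditionally on the final state}. By \eqref{two}, this conditioning changes the law of the noise up to time $t-s$ by a factor at most $e^{Cs^{-\theta}}$. We show that such a change is too small to produce appreciable growth in a time $s$. Here we use Gaussian isoperimetry, in the spirit of \cite{CLL}.

Section \ref{sec:pre} recalls the local solution theory and introduces the change of unknown. Section \ref{sec:loc} contains deterministic interior estimates. We prove Theorems \ref{harnack} and \ref{kernel} in Section \ref{sec:har}, and Theorem \ref{lsi} in Section \ref{sec:lsi}. Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The space variable is $\xi$, and distances are taken in the maximum norm. We write $\|\cdot\|_s$ for the norm of $\C^s=B^s_{\infty,\infty}(\R^d)$. On a torus, $\C^s$ is the closure of the smooth periodic functions in this norm. Bony's decomposition is $fg=f\prec g+f\circ g+f\succ g$, where $f$ carries the low frequencies in $f\prec g$. We write $f=f_{\le N}+f_{>N}$ for a smooth splitting at frequency $N\ge1$.

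For $0<a<b$, $\lambda\le1$ and bounded $t>0$ we have (see \cite{BCD})
\begin{gather}
\|fg\|_{-a}\le C\|f\|_{-a}\|g\|_b,\qquad \|fg\|_{H^{-b}}\le C\|f\|_{-a}\|g\|_{H^b},\label{prod}\\
\|e^{t\Delta}f\|_b\le Ct^{-(a+b)/2}\|f\|_{-a},\qquad \|f(\lambda\,\cdot)\|_{-a}\le C\lambda^{-a}\|f\|_{-a},\label{schauder}\\
\|f_{\le N}\|_{L^\infty}\le CN^a\|f\|_{-a},\qquad \|f_{>N}\|_{-b}\le CN^{a-b}\|f\|_{-a}.\label{split}
\end{gather}
Constants never depend on the mollification parameter $\eps$.

\subsection{The renormalized equation}\label{sec:ren}
Fix an even smooth probability density $\rho$ supported in the unit ball, and let $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$ for $\eps\in(0,1]$. Set $\mathcal L=\partial_t-\Delta+1$. On a given torus, let $q_\eps(t,\xi)$ be the covariance of one component of the stationary solution of $\mathcal LZ=\rho_\eps*\dot W$, and let $p_t$ be the heat kernel. Set
\[\bar c_\eps=q_\eps(0,0),\qquad \bar c'_\eps=\int_0^\infty\!\!\int e^{-t}p_t(\xi)q_\eps(t,\xi)^2d\xi\,dt .\]
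If $d=2$, the divergent part of $\bar c_\eps$ is $c_\eps=\mathfrak c\ln(1/\eps)$. If $d=3$, the divergent parts are $c_\eps=\mathfrak c/\eps$ and $c'_\eps=\mathfrak c'\ln(1/\eps)$. The numbers $\mathfrak c,\mathfrak c'$ do not depend on the torus, and the remainders converge as $\eps\to0$.

If $d=3$ we write $F_3(u)=T(u,u,u)$ with $T$ symmetric and trilinear. We set $\Gamma u=18\sum_{k,l}T(\mathbf e_k,\mathbf e_l,T(\mathbf e_k,\mathbf e_l,u))$, where $\{\mathbf e_k\}$ is the canonical basis of $\R^n$. If $d=2$ the terms containing $\Gamma$ are omitted.

Let $\sigma\in(0,1]$, and let $G$ be a polynomial as in Hypotheses \ref{hyp0} with leading part $F_m$. We set $G^{\eps,\sigma}(u)=(e^{-\sigma^2c_\eps\Delta_u/2}G)(u)-\sigma^4c'_\eps\Gamma u$ and consider
\begin{equation}\label{reg}
dX=\big(\Delta X+G^{\eps,\sigma}(X)\big)dt+\sigma\rho_\eps*dW .
\end{equation}
This equation is solved path by path. Its solutions are smooth in $\xi$ for $t>0$, and they are global by the maximum principle. We denote by $X_\eps(t,x)$ the solution on $\T_L$ with $G=F$, $\sigma=1$ and initial datum $x$. We use the following known result.

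\begin{prop}\label{lwp}
For every $x\in\X$ there is an adapted continuous $\X$-valued process $X(\cdot,x)$, defined up to a time $\tau>0$, whose norm blows up at $\tau$ if $\tau<\infty$. It depends continuously on $x$ and is Markov with respect to $\{\mathcal F_t\}$. If $x_\eps\to x$, then $X_\eps(\cdot,x_\eps)\to X(\cdot,x)$ in probability, locally uniformly in $[0,\tau)$.
\end{prop}

See \cite{DD,TW} for $d=2$, \cite{CC,H,MW} for $d=3$, and \cite{BCCH} for general systems.

\subsection{A change of unknown}
Let $S$ solve \eqref{reg}, and let $M$ be an invertible matrix-valued solution of
\[\heat M=DG^{\eps,\sigma}(S)M.\]
Suppose that, in some region, $X$ solves \eqref{reg} with the same mollified noise and an additional force $f$. By Taylor's formula, $u:=M^{-1}(X-S)$ solves there
\begin{equation}\label{ueq}
\heat u=F_m(u)+\sum_{k=2}^ma_k(u^{\otimes k})+b\cdot\nabla u+h,
\end{equation}
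where $h=M^{-1}f$, $b=2M^{-1}\nabla M$, and
\begin{gather*}
a_k(u^{\otimes k})=\tfrac1{k!}M^{-1}D^kG^{\eps,\sigma}(S)(Mu)^{\otimes k}\quad(k<m),\\
a_m(u^{\otimes m})=M^{-1}F_m(Mu)-F_m(u).
\end{gather*}
We call \emph{size} of the coefficients the supremum in time of
\[\sum_{k<m}\|a_k\|_{-\alpha}+\|a_m\|_{L^\infty}+\|b\|_{-\kappa}.\]

\begin{prop}\label{ref}
On any fixed torus there is a choice of $(S,M)$, starting at time $0$ with $M(0)=\Id$, with the following properties for all $\eps\in(0,1]$.
\begin{enumerate}[\rm(i)]
\item For every $\delta>0$ there is $c>0$ such that the following holds if $\sigma$ and the coefficients of $G-F_m$ are at most $c$ in modulus. With probability at least $1-e^{-c/\sigma^2}$, on $[0,4]$ we have $\|S\|_{-\alpha}\le1$, $\|M-\Id\|_{1-\kappa}\le1$ and $|M|,|M^{-1}|\le2$, and the size is at most $\delta$.
\item Let $G=F$ and $\sigma=1$. There are $s_0,K>0$ such that, on an event $\Omega_0$ of probability at least $1/2$, on $[0,s_0]$ we have $\|S\|_{-\alpha}\le K$ and $\|M(t)-\Id\|_{L^\infty}\le Kt^{1/8}\le1/2$, and the size is at most $K$.
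\end{enumerate}
\end{prop}

\begin{proof}
We use the fixed point problem behind Proposition \ref{lwp}. Let $Z$ be the stationary solution of $\mathcal LZ=\sigma\rho_\eps*\dot W$, and let $\bar\Gamma=\sigma^4\bar c'_\eps\Gamma$. Define the polynomial $\hat G$ by
\[G^{\eps,\sigma}(u)+u=(e^{-\sigma^2\bar c_\eps\Delta_u/2}\hat G)(u)-\bar\Gamma u.\]
Then $\hat G\to F_m+\Id$, uniformly in $\eps$, as $\sigma\to0$ and $G\to F_m$. Let $\mathsf a\in\R^n$.

If $d=2$, let $\Xi$ be the family of the Wick monomials of $Z$ of degree at most $m$. We write $S^{\mathsf a}=Z+w$, where $\mathcal Lw={:}\hat G(Z+w){:}$ and $w(0)=\mathsf a$, and we put $v=0$.

If $d=3$, let $V=3\,{:}T(Z,Z,\cdot){:}$. Let $\bar V$ and $Z_3$ be the stationary solutions of $\mathcal L\bar V=V$ and $\mathcal LZ_3={:}F_3(Z){:}$. The components of
\[\Xi=(Z,\ V,\ \bar V,\ Z_3,\ Z\circ Z_3,\ V\circ\bar V-\bar\Gamma,\ V\circ Z_3-\bar\Gamma Z)\]
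are continuous in time with values in $\C^{s-\kappa/2}$, for $s=-\frac12,-1,1,\frac12,0,0,-\frac12$ respectively. Also $Z_3\in C^{1/8}_tL^\infty$. We write $S^{\mathsf a}=Z+\psi$ and $\psi=Z_3+v+w$, where $v(0)=0$, $w(0)=\mathsf a$ and
\begin{align*}
\mathcal Lv&=V\succ\psi,\\
\mathcal Lw&=V\prec\psi+V\circ w+(V\circ Z_3-\bar\Gamma Z)+\big(V\circ\mathcal L^{-1}(V\succ\psi)-\bar\Gamma\psi\big)\\
&\quad+3T(Z,\psi,\psi)+F_3(\psi)+(\hat G-F_3)(Z+\psi).
\end{align*}
Here $\mathcal L^{-1}$ has zero initial condition.

We need two facts from the local theory. The first is analytic (see \cite{CC} and \cite[Section 2]{MW}). Consider the space
\[(C_t\C^{1-\kappa}\cap C_t^{1/8}L^\infty)\times(C_t\C^{1+\kappa}\cap C_t^{1/8}L^\infty).\]
By the paraproduct, commutator and Schauder estimates, the mild form of the system is a fixed point equation for $(v,w)$ in this space. The map is a continuous polynomial in $(v,w,\Xi,\hat G,\mathsf a)$, and it is a contraction on bounded sets for short times.

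The second fact is probabilistic (see \cite{CC,MWX}). A component of $\Xi$ of degree $k$ in $Z$ is $\sigma^k$ times a random variable in the Wiener chaoses of order at most $k$. The norm of this variable is bounded in $L^2(\Omega)$ uniformly in $\eps$. The cited estimates are stated for $n=1$, but they apply to each component: the tensor $T$ only determines the contraction $\Gamma$.

We take $S=S^0$ and $M=\partial_{\mathsf a}S^{\mathsf a}|_{\mathsf a=0}$. Then (ii) follows from the contraction principle on the event where $\Xi$ is bounded by a large constant.

For (i), consider the point $(\Xi,\hat G,\mathsf a)=(0,F_m+\Id,0)$. There the solution is zero and the linearized problem is the heat equation. By the implicit function theorem, $(v,w)$ is a $C^1$ function of $(\Xi,\hat G,\mathsf a)$ near this point, on the whole interval $[0,4]$. At the point itself $M=\Id$, and all the coefficients $a_k$ and $b$ vanish. By \eqref{prod}, the bounds in (i) hold in a neighbourhood which does not depend on $\eps$. By Gaussian hypercontractivity, $\Xi$ leaves this neighbourhood with probability at most $Ce^{-c/\sigma^2}$. We conclude by decreasing $c$.
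\end{proof}

\section{Interior estimates}\label{sec:loc}

This section is deterministic. All solutions are smooth in $\xi$, with space derivatives which are absolutely continuous in $t$. The coefficients of \eqref{ueq} are defined for all $\xi\in\R^d$.

A cylinder is a set $Q=[t_0,t_1]\times B$, where $B$ is a closed cube of side at least $1$. We write $Q'\Subset Q$ if $Q'$ has the same final time, a later initial time and a smaller concentric cube. We set $\|w\|_{s,Q}=\sup_t\|w(t)\|_{C^s(B)}$. We say that $g$ is \emph{$\beta$-controlled} by $w$ in $Q$ if
\[\|\chi g(t)\|_{-3/5}\le\beta\|\chi\|_{C^1}\|w(t)\|_{C^{13/10}(B')}\]
for all $t$, all concentric cubes $B'\subseteq B$ of side at least $1$ and all $\chi\in C_c^\infty(B')$. If the size is at most $\delta$ and $|u|\le H$, then by \eqref{prod}
\[g(u):=\sum_{k=2}^ma_k(u^{\otimes k})+b\cdot\nabla u\]
is $C\delta(1+H)^{m-1}$-controlled by $u$.

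\begin{lemm}\label{interior}
Let $Q'\Subset Q$ and let $\heat w=f+g$ in $Q$. Assume that $|w|\le H$, $|f|\le KH$, and that $g$ is $\beta$-controlled by $w$ with $\beta\le1$. Then $\|w\|_{4/3,Q'}\le CH$. Moreover there is $\zeta$ with $\heat\zeta=g$ and $|\zeta|\le C\beta H$ in $Q'$. The constant depends only on $K,Q,Q'$.
\end{lemm}

\begin{proof}
Let $Q(\varrho)$, $\varrho\in[0,1]$, interpolate linearly between $Q'$ and $Q$, and set $\mathcal N(\varrho)=\|w\|_{4/3,Q(\varrho)}$. For $\varrho<\varrho'$ take a cut-off $\chi$ equal to $1$ on $Q(\varrho)$ and supported in $Q(\varrho')$. Then
\[\heat(\chi w)=\chi(f+g)+w\heat\chi-2\nabla\chi\cdot\nabla w.\]
Since $4/3+3/5<2$, \eqref{schauder} and interpolation give
\[\mathcal N(\varrho)\le C(\varrho'-\varrho)^{-2}\big(H+\|w\|_{13/10,Q(\varrho')}\big)\le\tfrac12\mathcal N(\varrho')+C(\varrho'-\varrho)^{-80}H.\]
The usual iteration \cite[Chapter V, Lemma 3.1]{Gia} yields $\mathcal N(1/2)\le CH$. Finally let $\zeta$ solve $\heat\zeta=\chi g$ in $\R^d$ with zero initial datum, where $\chi$ is the cut-off for $\varrho=0$, $\varrho'=1/2$.
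\end{proof}

For $r\ge4$ and $\varrho\in[0,3]$ we set
\[Q_\varrho:=[-\varrho,1]\times[-(1+\varrho)r,(1+\varrho)r]^d.\]

\begin{lemm}\label{apriori}
There are $\delta_0,C_0>0$, independent of $r$, with the following property. If $u$ solves \eqref{ueq} in $Q_2$ and the size is at most $\delta_0$, then $|u|\le C_0(1+\|h\|_{L^\infty}^{1/m})$ in $Q_{3/2}$.
\end{lemm}

\begin{proof}
Suppose first that $\heat y=F_m(y+\zeta)+f$ in $Q'=[-1,0]\times[-1,1]^d$, with $|\zeta|,|f|\le1$. Then $\phi=|y|^2$ satisfies $\heat\phi\le C-c\phi^{(m+1)/2}$. A large multiple of
\[(1+t)^{-\gamma}+\sum_i\big((1-\xi_i)^{-2\gamma}+(1+\xi_i)^{-2\gamma}\big)\]
is a supersolution. Hence $|y(0,0)|\le K_0-2$, for a constant $K_0$ which depends only on $F_m$ and $d$.

Let $\mathsf d(t,\xi)=\min\{\sqrt{t+2},\,3r-|\xi|_\infty\}$, and let $(t_0,\xi_0)$ maximize $\mathsf d^\gamma|u|$ on $Q_2$. We may assume that the maximum is positive. Define $\lambda$ by $\lambda^\gamma|u(t_0,\xi_0)|=K_0$. It suffices to rule out that
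\[\lambda\le\mathsf d(t_0,\xi_0)/4\quad\text{and}\quad\lambda^{m\gamma}\|h\|_{L^\infty}\le1,\]
because $\mathsf d\le2$ in $Q_2$ and $\mathsf d\ge1/2$ in $Q_{3/2}$.

Assume that both inequalities hold, and set
\begin{equation}\label{zoom}
\hat u(t,\xi)=\lambda^\gamma u(t_0+\lambda^2t,\xi_0+\lambda\xi).
\end{equation}
By maximality, $|\hat u|\le2^\gamma K_0$ in $Q=[-4,0]\times[-2,2]^d$. The function $\hat u$ solves \eqref{ueq} with a force $|\hat h|\le1$. Its coefficients are $\lambda^{(m-k)\gamma}a_k$ and $\lambda b$, composed with the dilation. Their size is at most $C\delta_0$, by \eqref{schauder} and $\alpha\le\gamma$.

If $\delta_0$ is small, Lemma \ref{interior} gives $\zeta$ with $|\zeta|\le1$ such that the first part of the proof applies to $y=\hat u-\zeta$. Then $K_0=|\hat u(0,0)|\le K_0-1$, a contradiction.
\end{proof}

The next lemma shows that a feedback contracts the difference of two solutions, whatever happens on the boundary.

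\begin{lemm}\label{contract}
For every $\lambda\in(0,1)$ there are a power of two $r\ge4$ and constants $A,R,\delta,C_1>0$ with the following property. Let $u$ and $u'$ solve \eqref{ueq} in $Q_2$ with the same coefficients, of size at most $\delta$. Let their forces be $0$ and $h$, with $|h|\le2AR$. Set $w=u-u'$.
\begin{enumerate}[\rm(i)]
\item We have $|u|,|u'|\le R/8$ in $Q_{3/2}$, and $\|u\|_{4/3,Q_{5/4}},\|u'\|_{4/3,Q_{5/4}}\le C_1$.
\item Assume that $|h-\mu w|\le\eta$ in $Q_1$, where $0\le\mu(t,\xi)\le A$ and $\mu=A/4$ for $t<0$. Then
\[\sup_{Q_0}|w|\le\lambda\sup_{Q_1}|w|+C_1\eta .\]
\end{enumerate}
\end{lemm}

\begin{proof}
We choose first $r$ and $A$, then $R$, and finally $\delta$. Given $A$, we take $R$ so large that $C_0(1+(2AR)^{1/m})\le R/8$. Then (i) follows from Lemmas \ref{apriori} and \ref{interior}.

Since $u$ has no force, $|u|\le C_0$ in $Q_{3/2}$. So there is $C_*\ge1$, depending only on $F_m$ and $C_0$, such that
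\[2\langle F_m(u)-F_m(u-y),y\rangle\le(C_*-1)|y|^2,\qquad y\in\R^n.\]
This is clear for $|y|\le1$. For $|y|\ge1$ we use
\[-\langle F_m(u-y),y\rangle\le-c|u-y|^{m+1}+C|u-y|^m\le C.\]

Set $H=\sup_{Q_1}|w|+\eta$. By (i), $g(u)-g(u')$ is $C\delta$-controlled by $w$ in $Q_1$. Lemma \ref{interior} gives $\zeta$ in $Q_{1/2}$, with $|\zeta|\le C_2\delta H\le H$, such that $y=w-\zeta$ solves
\[\heat y=F_m(u)-F_m(u-y)-\mu y+e,\qquad|e|\le\eta':=C_2\delta H+\eta.\]
Here $C_2$ depends on $r,A,R$ but not on $\delta$. Therefore $\phi=|y|^2$ satisfies $\phi\le4H^2$ and $\heat\phi\le(C_*-2\mu)\phi+\eta'^2$.

Fix $\xi_0\in[-r,r]^d$. We apply the comparison principle on $[-\frac12,1]$ times the Euclidean ball of centre $\xi_0$ and radius $r/2$. With $t'=t+\frac12$, it gives
\[\phi\le e^{C_*t'}\Big[4H^2e^{-\frac A2\min\{t',1/2\}}+\frac{16H^2}{r^2}\big(|\xi-\xi_0|^2+2dt'\big)+\eta'^2t'\Big].\]
Hence in $Q_0$ we have $\phi\le C_3[(e^{-A/4}+r^{-2})H^2+\eta'^2]$, where $C_3$ depends only on $C_*$ and $d$. We obtain (ii) by taking $r$ and $A$ large, and then $\delta$ small.
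\end{proof}

\section{The Harnack inequality}\label{sec:har}

In this section $\lambda$ is a small number depending only on $d$, chosen in the proof of Lemma \ref{cost}. The constants $r,A,R,\delta$ are those of Lemma \ref{contract}.

\subsection{Good charts and non-explosion}
For $\ell\le1/(8r)$, $t_0>3\ell^2$ and $z\in\T_L$, we call \emph{chart} the map
\[(t,\xi)\mapsto(t_0+\ell^2t,\,z+\ell\xi),\qquad(t,\xi)\in Q_3.\]
A tilde denotes composition with the chart followed by multiplication by $\ell^\gamma$. Then $\tilde X_\eps$ solves \eqref{reg} with a rescaled white noise and with $(\eps,\sigma,G)$ replaced by $(\eps/\ell,\sigma_\ell,G_\ell)$, where
\[\sigma_\ell^2=\ell^{2\gamma+2-d}.\]
Writing $F_{(\ell)}(u)=\ell^{m\gamma}F(\ell^{-\gamma}u)$, we have $G_\ell=e^{-\sigma_\ell^2c_\ell\Delta_u/2}F_{(\ell)}$ if $d=2$, and $G_\ell=F_{(\ell)}-\ell^2c'_\ell\Gamma$ if $d=3$. In both cases $\sigma_\ell\to0$ and $G_\ell\to F_m$ as $\ell\to0$.

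We identify the opposite faces of $[-4r,4r]^d$. The rescaled noise in $Q_3$ then becomes a white noise on $[-3,1]\times\T_{8r}$. We extend it to earlier times by an auxiliary independent noise, a new one for each chart. Let $(S,M)$ be the pair of Proposition \ref{ref} for this noise, started at time $-3$. We call the chart \emph{good} if the event in Proposition \ref{ref}(i) occurs, and \emph{bad} otherwise. There is $\ell_*>0$ such that
\begin{equation}\label{bad}
\PP(\text{the chart is bad})\le e^{-c/\sigma_\ell^2},\qquad\eps\le\ell\le\ell_*.
\end{equation}
Charts whose images have disjoint interiors are good or bad independently.

In $Q_2$ the mollified noises driving $S$ and $\tilde X_\eps$ coincide. So in a good chart $u=M^{-1}(\tilde X_\eps-S)$ solves \eqref{ueq} in $Q_2$ with $h=0$.

\begin{prop}\label{global}
For every $x\in\X$, the explosion time $\tau$ is almost surely infinite.
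\end{prop}

\begin{proof}
Fix $0<t_1<t_2$. Cover $[t_1,t_2]\times\T_L$ by the images of the interior of $Q_0$ under $C\ell^{-d-2}$ charts. If all are good, then $\tilde X_\eps=S+Mu$ with $|u|\le C_0$ in each of them. A partition of unity bounds $\sup_{[t_1,t_2]}\|X_\eps\|_{-\alpha}$ by a constant independent of $\eps$. By Proposition \ref{lwp} and \eqref{bad},
\[\PP(t_1<\tau\le t_2)\le C\ell^{-d-2}e^{-c/\sigma_\ell^2}.\]
We let $\ell\to0$.
\end{proof}

\subsection{A multiscale coupling}
Fix $t\in(0,1]$, $x,x'\in\X$ and $\Lambda$. We may assume that $80r\ell_*^{1/2}\le1$. Set
\[\ell_j=2^{-j},\qquad\sigma_j=\sigma_{\ell_j},\qquad t_j=t-\tfrac43\ell_j^2,\]
so that $t_{j+1}-t_j=\ell_j^2$. Let $j_0$ be the least integer with $\ell_{j_0}\le\ell_*$ and $t_{j_0}>0$. Then $\ell_{j_0}^2$ is comparable to $t$. Define
\[\Lambda_j=\{\xi:\dist(\xi,\Lambda)\le\ell_j^{1/2}\},\qquad\phi_j(\xi)=\big(1-\ell_j^{-1}\dist(\xi,\Lambda_j)\big)^+.\]
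Let $\Pi$ be the projection of $\R^n$ onto the closed ball of radius $R$.

Fix $J>j_0$. Let $Y$ solve the same equation as $X_\eps$, with initial datum $x'$ and with $dW$ replaced by $dW+k\,ds$. Here, with $U=X_\eps(\cdot,x)-Y$,
\begin{equation}\label{control}
k(s,\xi)=A\ell_j^{-\gamma-2}\phi_j(\xi)\,\Pi\big(\ell_j^\gamma U(s,\xi)\big),\qquad s\in[t_j,t_{j+1}),\ j_0\le j\le J,
\end{equation}
and $k=0$ at all other times. The feedback is bounded and Lipschitz, so $Y$ is well defined and adapted.

To each point $z$ of the grid $\mathbb G_j=r\ell_j\Z^d/L\Z^d$ we attach the chart with parameters $(\ell_j,t_j,z)$. Using this chart, we set
\[U_j(z)=\min\Big\{R,\sup_{Q_0}|\tilde U|\Big\},\qquad\omega_j(z)=2^{-\dist(z,\Lambda_j)/(r\ell_j)},\]
and
\[N_j=\sum_{z\in\mathbb G_j}\omega_j(z)U_j(z)^2,\qquad\Sigma=\sum_{j=j_0}^J\sigma_j^{-2}N_j.\]
Note that
\begin{equation}\label{weights}
\sum_{z\in\mathbb G_j}\omega_j(z)^{1/2}\le C|\Lambda|\ell_j^{-d}.
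\end{equation}
The support of $\phi_j$ is covered by the cubes $z+[-r\ell_j,r\ell_j]^d$ with $\omega_j(z)\ge1/2$. Since $\ell_j^{-2\gamma-4}\ell_j^{d+2}=\sigma_j^{-2}$, we get
\begin{equation}\label{kSigma}
\int_0^t\|k(s)\|^2ds\le C\Sigma .
\end{equation}

\begin{lemm}\label{cost}
There are $c_0,C>0$, independent of $L,\Lambda,t,x,x'$ and $J$, such that
\[\E\big[e^{c_0\Sigma}\big]\le\exp\big(C|\Lambda|t^{-\theta}\big)\]
for all $\eps$ smaller than a number depending on $J$.
\end{lemm}

\begin{proof}
\textbf{\emph{Step 1.}} Let $j_0<j\le J$. We call $z\in\mathbb G_j$ \emph{inner} if $z+[-2r\ell_j,2r\ell_j]^d\subseteq\Lambda_{j-1}$. Assume that $z$ is inner and that its chart is good.

The rescaled force $f=\ell_j^{\gamma+2}k$ equals $A\phi_j\Pi(\tilde U)$ at positive times of the chart. It equals $2^{-\gamma-2}A\phi_{j-1}\Pi(2^\gamma\tilde U)$ at negative times. In particular $|f|\le AR$. So Lemma \ref{contract}(i) applies to
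\[u=M^{-1}(\tilde X_\eps-S),\qquad u'=M^{-1}(\tilde Y-S),\qquad h=M^{-1}(\rho_{\eps/\ell_j}*f).\]
Hence $\tilde U=Mw$ is bounded by $R/2$ in $Q_{3/2}$, and $\|\tilde U\|_{3/4,Q_{5/4}}\le C$.

Since $\gamma\le1$, the projection $\Pi$ acts as the identity in $Q_{3/2}$. Thus $f=\mu\tilde U$ there, with $\mu=A\phi_j$ at positive times and $\mu=A\phi_{j-1}/4$ at negative times. As $\mu$ is $A$-Lipschitz in the rescaled space variable, $|h-\mu w|\le C(\eps/\ell_j)^{3/4}$ in $Q_1$. Since $z$ is inner, Lemma \ref{contract}(ii) applies and gives
\[U_j(z)\le4\lambda\sup_{Q_1}|\tilde U|+C(\eps/\ell_j)^{3/4}.\]

Because $|\tilde U|\le R/2$ in $Q_1$, the last supremum is at most the largest of the numbers $U_j(z')$ and $U_{j-1}(z'')$. Here $z'\in\mathbb G_j$ and $z''\in\mathbb G_{j-1}$ lie within distance $3r\ell_j$ of $z$, and $\omega_{j-1}(z'')\ge1/2$. For such points $\omega_j(z)\le8\omega_j(z')$ and $\omega_j(z)\le2\omega_{j-1}(z'')$.

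\textbf{\emph{Step 2.}} Let $B_j$ be the number of inner points of $\mathbb G_j$ with a bad chart. If $z$ is not inner, then $\dist(z,\Lambda_j)\ge\ell_j^{1/2}/3$. For these two kinds of points we only use $U_j\le R$. By Step 1 and \eqref{weights},
\[N_j\le C_d\lambda^2(N_j+N_{j-1})+R^2B_j+C|\Lambda|e_j,\qquad e_j:=\ell_j^{-d}\big(2^{-c\ell_j^{-1/2}}+(\eps/\ell_j)^{3/2}\big),\]
where $C_d$ depends only on $d$. We choose $\lambda$ so that $C_d\lambda^2\le1/9$. Since $\sigma_j^{-2}\le4\sigma_{j-1}^{-2}$, we obtain
\[\sigma_j^{-2}N_j\le\tfrac12\sigma_{j-1}^{-2}N_{j-1}+C\sigma_j^{-2}(B_j+|\Lambda|e_j).\]
For $\eps$ small, depending on $J$, we have $\sum_{j\le J}\sigma_j^{-2}e_j\le C$. Moreover $\sigma_{j_0}^{-2}N_{j_0}\le C|\Lambda|\ell_{j_0}^{-2\gamma-2}\le C|\Lambda|t^{-\theta}$. Summing over $j$,
\begin{equation}\label{Sigma}
\Sigma\le C|\Lambda|t^{-\theta}+C\sum_{j=j_0+1}^J\sigma_j^{-2}B_j .
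\end{equation}

\textbf{\emph{Step 3.}} We split the pairs $(j,z)$ into $q=2\cdot8^d$ classes, according to the parity of $j$ and to $z/(r\ell_j)$ modulo $8$. A chart of level $j$ has its image in $[t_{j-1},t_{j+1}]\times\T_L$. So the images of the charts in one class have disjoint interiors. H\"older's inequality, independence and \eqref{bad} give
\[\E\exp\Big(\frac c{2q}\sum_j\sigma_j^{-2}B_j\Big)\le\prod_j\big(1+e^{-c/(2\sigma_j^2)}\big)^{C|\Lambda|\ell_j^{-d}}\le e^{C|\Lambda|}.\]
Together with \eqref{Sigma} this proves the lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{harnack} and \ref{kernel}}

\begin{proof}[Proof of Theorem \ref{harnack}]
Assume first that $\varphi\ge0$ belongs to $\mathcal{FC}^1_b(\X)$, with all the $e_i$ supported in $\Lambda$. Set $t'=t_{J+1}$ and
\[\mathcal R=\exp\Big(-\int_0^t\langle k,dW\rangle-\frac12\int_0^t\|k\|^2ds\Big).\]
By Girsanov's theorem, the law of $Y$ under $\mathcal R\,\PP$ is the law of $X_\eps(\cdot,x')$ under $\PP$. With $\beta=1/(p-1)$, H\"older's inequality gives
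\[\big(\E[\varphi(Y(t'))]\big)^p\le\E\big[\varphi^p(X_\eps(t',x'))\big]\big(\E[\mathcal R^{-\beta}]\big)^{p-1}.\]
By the Cauchy--Schwarz inequality, \eqref{kSigma} and Lemma \ref{cost},
\[\big(\E[\mathcal R^{-\beta}]\big)^2\le\E\exp\Big((2\beta^2+\beta)\int_0^t\|k\|^2ds\Big)\le\exp\big(C|\Lambda|t^{-\theta}\big),\]
provided that $p$ is a large enough constant.

On the event $\{\sigma_J^2\Sigma<R^2\}$ we have $U_J(z)<R$ for every $z\in\mathbb G_J\cap\Lambda_J$. On this event, therefore,
\[\int_\Lambda|U(t')|^2d\xi\le C\ell_J^{d-2\gamma}N_J\le C\ell_J^2\Sigma .\]
Since $\E[\Sigma]$ is bounded independently of $J$, it follows that
\[\E|\varphi(X_\eps(t',x))-\varphi(Y(t'))|\le C_{\varphi,\Lambda,t}(\ell_J+\sigma_J^2).\]
We let first $\eps\to0$ and then $J\to\infty$, and we obtain \eqref{har}.

The functions used so far generate $\mathcal B_\Lambda$. The general case follows by approximation in $L^p$ of the sum of the laws of $X(t,x)$ and $X(t,x')$.
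\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
We use \eqref{har} with $\Lambda=\T_L$, and we write $K_t=\exp(CL^dt^{-\theta})$. For every Borel set $E$,
\[P(1)\mathbf 1_E(x)-P(1)\mathbf 1_E(x')\le\max_{0\le a\le1}(a-a^p/K_1)<1.\]
So $P(1)$ strictly contracts the total variation distance. This gives a unique invariant measure $\nu$, and $\omega>0$ such that
\begin{equation}\label{doeblin}
\sup_\X\Big|P(t)\varphi-\int_\X\varphi\,d\nu\Big|\le C_Le^{-\omega t}\sup_\X|\varphi|.
\end{equation}

The upper bound in \eqref{two} follows by extrapolation, as in \cite{Cou}. Let $\varphi\ge0$ be bounded. After adding a small constant and normalizing, we may assume that $\int\varphi\,d\nu=1$. The function $\mathfrak s(t)=\ln\sup_\X P(t)\varphi$ is bounded. For $s<t$ we apply \eqref{har} to $P(s)\varphi$ and integrate in $x'$ with respect to $\nu$. This gives
\[p\,\mathfrak s(t)\le CL^d(t-s)^{-\theta}+(p-1)\,\mathfrak s(s).\]
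Iterating along the times $t/(i+1)$, we find
\[\mathfrak s(t)\le CL^dt^{-\theta}\sum_{i\ge0}(1-1/p)^i(i+2)^{2\theta}\le C'L^dt^{-\theta}.\]

For the lower bound we apply \eqref{har} to $\psi=(P(t/2)\varphi)^{1/p}$, take $p$-th roots and integrate in $x$:
\[\big(K_{t/2}P(t)\varphi(x')\big)^{1/p}\ge\int_\X\psi\,d\nu\ge e^{-(1-1/p)\mathfrak s(t/2)}.\]
This proves \eqref{two}.

Applying \eqref{doeblin} to $P(1)\varphi$ gives the convergence from $L^1$ to $L^\infty$, and hence the spectral gap. By \eqref{two}, each $P(t)$ with $t>0$ has a bounded kernel with respect to $\nu$. So it is compact in $L^2(\X,\nu)$, and so is the resolvent.
\end{proof}

\section{The logarithmic Sobolev inequality}\label{sec:lsi}

From now on the constants may depend on $L$.

\subsection{Estimates with a square integrable force}
In this subsection $s\le1$, and $u$ solves \eqref{ueq} in $(0,2s]\times\T_L$. The size of the coefficients is at most $K$, and $\|a_m\|_{L^\infty}$ is smaller than a constant depending only on $F_m$. Then $\bar F(u):=F_m(u)+a_m(u^{\otimes m})$ satisfies $\langle\bar F(u),u\rangle\le-c|u|^{m+1}$. Under Hypotheses \ref{hyp1} it also satisfies
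\begin{equation}\label{diss}
2\langle D\bar F(u)w,w\rangle\le-c_1|u|^{m-1}|w|^2
\end{equation}
for some $c_1>0$. We set
\[H=s^{-\theta}+\int_0^{2s}\|h\|^2dt,\qquad\cE=1+\|u\|_{L^{2m}}^{2m}+\big\||u|^{\frac{m-1}2}\nabla u\big\|^2+\|u\|_{H^{7/5}}^2 .\]

\begin{lemm}\label{energy}
Under Hypotheses \ref{hyp0},
\begin{equation}\label{en}
\sup_{[s/2,2s]}\|u\|_{L^{m+1}}^{m+1}+\int_{s/2}^{2s}\cE\,dt\le CH.
\end{equation}
On $[s,2s]$ the following also holds. If $d=2$, then $\|u\|_{H^{1-2\kappa}}^2\le CH$. If $d=3$, then $\|u\|_{H^{4/5}}^2\le CH$, and $u=y+\zeta$ with
\begin{equation}\label{yz}
\int_s^{2s}\|y\|_{H^2}^2dt\le CH,\qquad\int_s^{2s}\|\zeta\|_{H^{3/2-2\kappa}}^2dt\le Cs(H/s)^{2/3}.
\end{equation}
\end{lemm}

\begin{proof}
We write the equation as $\heat u=\bar F(u)+h+g_1+g_2$. Here
\[g_2=\sum_{k<m}u^{\otimes k}\prec a_k+\nabla u\prec b,\]
and $g_1$ collects the other terms of Bony's decomposition. We denote by $\iota$ a small positive number depending on $m$ and $\kappa$.

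\textbf{\emph{Step 1.}} The paraproduct estimates give
\[\|g_1\|\le C\sum_{k<m}\|u^{\otimes k}\|_{H^{\alpha+\kappa}}+C\|u\|_{H^{1+2\kappa}}.\]
We have $\|u^{\otimes k}\|\le C\cE^{k/(2m)}$ for $k\le m$. If $d=3$, then $\|u^{\otimes2}\|_{H^1}\le C\cE^{1/2}$. If $d=2$, then $\|u^{\otimes k}\|_{H^1}\le C\cE^{k/2}$, because $H^{7/5}$ is an algebra. By interpolation,
\begin{equation}\label{g12}
\|g_1\|+\|g_2\|_{H^{-\alpha-\kappa}}\le C\cE^{1/2-\iota}.
\end{equation}
For $d=3$ we have more precisely
\begin{equation}\label{g2}
\|g_2\|_{H^{-1/2-2\kappa}}\le C\big(\|u^{\otimes2}\|+\|u\|_{H^{1/2}}\big)\le C\big(\cE^{1/3}+\cE^{2/7}\big)\le C\cE^{1/3}.
\end{equation}

Next we claim that
\begin{equation}\label{test}
|\langle g_1+g_2,|u|^{m-1}u\rangle|\le C\cE^{1-\iota}.
\end{equation}
The coefficient $a_k$ is paired with $\phi=u^{\otimes k}\otimes|u|^{m-1}u$, and the pairing is at most $C\|\phi\|_{L^1}^{1-\alpha}\|\phi\|_{W^{1,1}}^\alpha$. Here $\|\phi\|_{L^1}\le C\cE^{1-1/(2m)}$. Moreover $\|\phi\|_{W^{1,1}}\le C\cE$ if $d=3$, and $\|\phi\|_{W^{1,1}}\le C\cE^m$ if $d=2$, in which case $\alpha=\kappa$.

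The coefficient $b$ is paired with $\phi=\nabla u\otimes|u|^{m-1}u$, and the pairing is at most $C\|\phi\|_{L^1}^{1-4\kappa}\|\phi\|_{B^{1/4}_{1,1}}^{4\kappa}$. Here $\|\phi\|_{L^1}\le C\cE^{5/6}$, and
\[\|\phi\|_{B^{1/4}_{1,1}}\le C\|\nabla u\|_{H^{2/5}}\big\||u|^{m-1}u\big\|_{H^{2/5}}\le C\|u\|_{H^{7/5}}^{m+1}.\]
The choice of $\kappa$ now gives \eqref{test}.

\textbf{\emph{Step 2.}} We test the equation with $|u|^{m-1}u$ and with $(1-\Delta)^{2/5}u$. By \eqref{test} and \eqref{g12},
\begin{align*}
\frac d{dt}\|u\|_{L^{m+1}}^{m+1}+c\|u\|_{L^{2m}}^{2m}+c\big\||u|^{\frac{m-1}2}\nabla u\big\|^2&\le C\big(\|h\|^2+\cE^{1-\iota}\big),\\
\frac d{dt}\|u\|_{H^{2/5}}^2+\|u\|_{H^{7/5}}^2&\le C\big(\|u\|_{L^{2m}}^{2m}+\|h\|^2+\cE^{1-\iota}\big).
\end{align*}
So, for a small constant $c'$, the function $\mathcal Y=\|u\|_{L^{m+1}}^{m+1}+c'\|u\|_{H^{2/5}}^2$ satisfies
\[\mathcal Y'+c\cE\le C(1+\|h\|^2).\]
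By interpolation, $\mathcal Y\le C\cE^{1-1/q}$ with $q=2m/(m-1)=\theta+1$. Let $\chi$ increase from $0$ to $1$ on $[s/4,s/2]$, with $\chi'\le C/s$. Young's inequality gives $(\chi^q)'\mathcal Y\le\frac c2\chi^q\cE+Cs^{-q}$. Integrating $(\chi^q\mathcal Y)'$ we get \eqref{en}.

\textbf{\emph{Step 3.}} Now let $\chi$ increase from $0$ to $1$ on $[s/2,s]$, with $\chi'\le C/s$. We write $\chi u=y+\zeta$, where $y$ and $\zeta$ vanish at time $s/2$ and
\[\heat y=\chi(\bar F(u)+h+g_1)+\chi'u,\qquad\heat\zeta=\chi g_2.\]
We have $\|\chi'u\|^2\le Cs^{-2}\cE^{1/m}\le C(\cE+s^{-q})$. The energy estimate for the heat equation then gives $\sup\|y\|_{H^1}^2+\int\|y\|_{H^2}^2dt\le CH$.

If $d=2$, the same estimate and \eqref{g12} give $\sup\|\zeta\|_{H^{1-2\kappa}}^2\le CH$. If $d=3$, it gives \eqref{yz}, by \eqref{g2} and Jensen's inequality. In this case H\"older's inequality also gives
\[\|\zeta(t)\|_{H^{4/5}}\le C\int_{s/2}^t(t-t')^{-13/20-\kappa}\cE(t')^{1/3}dt'\le CH^{1/3}.\qedhere\]
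\end{proof}

In the next lemma, what matters is that the power of $s$ is strictly larger than $\theta$.

\begin{lemm}\label{linear}
Assume Hypotheses \ref{hyp1}. Let $s\le\tau_1\le\tau_2\le2s$, and let $w$ solve on $[\tau_1,\tau_2]$ the linearized equation
\[\heat w=D\bar F(u)w+\sum_{k<m}k\,a_k(u^{\otimes(k-1)}\otimes w)+b\cdot\nabla w.\]
Then $\|w(\tau_2)\|\le\exp(Cs^{\theta+1/10}H)\|w(\tau_1)\|$.
\end{lemm}

\begin{proof}
We may assume that $w(\tau_1)$ is smooth. Since $s^\theta H\ge1$ and $\theta\le2$, we have
\begin{equation}\label{small}
sH^a\le s^{\theta+1/10}H,\qquad0\le a\le2/5.
\end{equation}

\textbf{\emph{Step 1.}} We start with a rough estimate. If $d=3$, then
\[\|u\otimes w\|_{H^{3/5}}\le C\|u\|_{H^{4/5}}\|w\|_{H^{13/10}},\qquad\|D\bar F(u)w\|_{H^{-3/5}}\le C\|u\|_{L^4}^2\|w\|_{L^6}.\]
If $d=2$ and $k<m$, then
\begin{equation}\label{prod2}
\|u^{\otimes k}\otimes w\|_{H^{3/5}}\le C\|u\|_{H^{1-2\kappa}}^k\|w\|_{H^1}.
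\end{equation}
By \eqref{prod} and Lemma \ref{energy}, the right hand side of the equation is bounded in $H^{-3/5}$ by $CH^m\|w\|_{H^{13/10}}$. We test with $(1-\Delta)^{2/5}w$ and interpolate between $L^2$ and $H^{7/5}$. This gives
\begin{equation}\label{rough}
\frac d{dt}\|w\|_{H^{2/5}}^2+\|w\|_{H^{7/5}}^2\le\mathcal P\|w\|^2,\qquad\mathcal P:=CH^{28m}\ge1.
\end{equation}

\textbf{\emph{Step 2.}} Let $I=2\sum_{k<m}k\langle a_k(u^{\otimes(k-1)}\otimes w),w\rangle$. We claim that there is a function $\mathcal K(t)\ge0$ such that
\begin{equation}\label{curv}
|I|\le c_1\int|u|^{m-1}|w|^2+\tfrac12\|w\|_{H^1}^2+\mathcal K\|w\|^2,\qquad\int_s^{2s}\mathcal K\,dt\le Cs^{\theta+1/10}H.
\end{equation}
We split $a_k$ at a frequency $N$ and use \eqref{split}. Below, $N_0$ is a large constant.

Let $d=2$ and $N=N_0H^{3m}$. By \eqref{prod} and \eqref{prod2}, the high frequencies contribute at most $CN^{\kappa-1/2}H^m\|w\|_{H^1}^2\le\frac12\|w\|_{H^1}^2$. The low frequencies contribute at most $CN^\kappa\sum_{k<m}\int|u|^{k-1}|w|^2$. By Young's inequality and \eqref{small}, \eqref{curv} holds with $\mathcal K=CN^{m\kappa}$.

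Let $d=3$, so that only $a=a_2$ appears. At each time we choose
\[N=N_0+\|y\|_{H^2}^{4/7}+\|\zeta\|_{H^{3/2-2\kappa}}^{4/5}.\]
We write $u=u_1+u_2$, with $u_1=y+\zeta_{\le N}$ and $u_2=\zeta_{>N}$. Then
\[\|u_1\|_{H^2}+N\|u_2\|_{H^1}\le CN^{7/4+2\kappa}.\]
Let $B=\Delta^{-1}a_{>N}$, so that $|B|\le CN^{\alpha-2}$ and $|\nabla B|\le CN^{\alpha-1}$. Omitting the indices, we integrate by parts:
\[\int a\,uw^2=\int a_{\le N}uw^2-\int u\,\nabla B\cdot\nabla(w^2)-\int w^2\,\nabla B\cdot\nabla u_2+\int B\operatorname{div}(w^2\nabla u_1).\]
The first two terms are bounded by $C\big\||u||w|\big\|\,(N^\alpha\|w\|+N^{\alpha-1}\|\nabla w\|)$. Since $\|\nabla u_1\|_{L^6}\le C\|u_1\|_{H^2}$, the last two are bounded by
\[CN^{\alpha-2}N^{7/4+2\kappa}\big(\|w\|_{L^4}^2+\|w\|_{L^3}\|\nabla w\|\big)\le CN^{1/4+3\kappa}\|w\|^{1/2}\|w\|_{H^1}^{3/2}.\]
For $N_0$ large, Young's inequality gives the first part of \eqref{curv} with $\mathcal K=CN^{1+12\kappa}$. We now use \eqref{yz}, Jensen's inequality and $\frac4{15}<\frac27<\frac3{10}$. Recalling that $\theta=2$, we get
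\[\int_s^{2s}\mathcal K\,dt\le Cs(H/s)^{3/10}=Cs^{1/10}(s^2H)^{3/10}\le Cs^{\theta+1/10}H.\]

\textbf{\emph{Step 3.}} Let $\eta\in(0,1]$. We split $b$ at the frequency $N=N_0\eta^{-5}$. Then $\|b_{>N}\|_{-1/4}\le CN^{-1/5}$, and
\[2|\langle b\cdot\nabla w,w\rangle|\le\tfrac12\|\nabla w\|^2+C\eta^{-10\kappa}\|w\|^2+\eta\|w\|_{H^{7/5}}^2.\]
Testing the equation with $w$ and using \eqref{diss} and \eqref{curv}, we get
\[\frac d{dt}\|w\|^2+\|w\|_{H^1}^2\le(\mathcal K+C\eta^{-10\kappa})\|w\|^2+\eta\|w\|_{H^{7/5}}^2.\]
We take $\eta(t)=\min\{t-\tau_1,1/\mathcal P\}$ and add $\eta$ times \eqref{rough}. Since $0\le\eta'\le1$,
\[\frac d{dt}\big(\|w\|^2+\eta\|w\|_{H^{2/5}}^2\big)\le(\mathcal K+C\eta^{-10\kappa})\|w\|^2.\]
Moreover $\eta(\tau_1)=0$ and $\int_{\tau_1}^{\tau_2}\eta^{-10\kappa}dt\le Cs^{1-10\kappa}+CsH^{280m\kappa}$. We conclude by \eqref{small} and Gronwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lsi}}
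Let $J_\eps(\tau_1,\tau_2)$ be the evolution operator of
\[\heat v=DF^{\eps,1}(X_\eps(t,x))v\]
from time $\tau_1$ to time $\tau_2$. We write $\|J_\eps\|_{\rm op}$ for its norm in $L^2(\T_L;\R^n)$. The next proposition bounds this norm conditionally on the final state of the limit process.

\begin{prop}\label{cond}
Assume Hypotheses \ref{hyp1}. There are $t_*\in(0,1]$ and $C>0$ such that the following holds for $t\le t_*$, $x\in\X$ and $\eps\le1$. If $\Theta_\eps=\sup_{0<\tau\le t}\|J_\eps(\tau,t)\|_{\rm op}$, then
\[\E\big[\Theta_\eps^4\,\psi(X(t,x))\big]\le C\,P(t)\psi(x)\]
for every non-negative $\psi\in B_b(\X)$.
\end{prop}

\begin{proof}
\textbf{\emph{Step 1.}} Let $I=[t_0+s,t_0+2s]$, with $t_0\ge0$ and $s$ small, and set
\[\Theta_I=\sup\{\ln\|J_\eps(\tau_1,\tau_2)\|_{\rm op}:\ \tau_1\le\tau_2\text{ in }I\}\ge0.\]
We realize the white noise on its canonical space, with Cameron--Martin space $L^2(\R\times\T_L;\R^n)$. Let $\Omega_0$ and $(S,M)$ be given by Proposition \ref{ref}(ii), with initial time $t_0$.

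Suppose that $\omega=\omega_0+g$, with $\omega_0\in\Omega_0$ and $\|g\|_{L^2}\le\varrho$. Then $X_\eps(\omega)$ solves the equation driven by $\omega_0$, with the additional force $\rho_\eps*g$. Hence
\[u=M(\omega_0)^{-1}\big(X_\eps(\omega)-S(\omega_0)\big)\]
solves \eqref{ueq} on $(t_0,t_0+2s]$, with $H\le s^{-\theta}+4\varrho^2$ and $\|a_m\|_{L^\infty}\le Cs^{1/8}$. The map $v\mapsto M^{-1}v$ turns the equation defining $J_\eps$ into the equation of Lemma \ref{linear}. Since $|M^{\pm1}|\le1+Cs^{1/8}$, we obtain
\[\Theta_I(\omega)\le Cs^{1/10}(1+s^\theta\varrho^2).\]

By Borell's inequality \cite[Section 4.3]{Bog}, $\omega$ has such a decomposition with probability at least $1-e^{-\varrho^2/2}$. Therefore, for a small constant $c$,
\begin{equation}\label{expo}
\E\big[e^{4q_I\Theta_I}\big]\le e^{Cs^{-\theta}},\qquad q_I:=c\,s^{-\theta-1/10}.
\end{equation}

\textbf{\emph{Step 2.}} We cover $(0,t)$ by the intervals $[2^{-i-1}t,2^{-i}t]$, $i\ge1$, and by their reflections about $t/2$. Each such interval $I$ is at distance at least $|I|$ from $0$ and from $t$. We have $\ln\Theta_\eps\le\sum_I\Theta_I$. If $t_*$ is small, then $\sum_I1/q_I\le1$.

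We may assume that $P(t)\psi(x)>0$. Let $\mathbb Q$ be the probability measure with density $\psi(X(t,x))/P(t)\psi(x)$. Let $\tau=\max I$. By the Markov property and \eqref{two}, the density of $\mathbb Q$ on $\mathcal F_\tau$ is
\[\frac{P(t-\tau)\psi(X(\tau,x))}{P(t)\psi(x)}\le e^{C|I|^{-\theta}}.\]
Since $\Theta_I$ is $\mathcal F_\tau$-measurable, \eqref{expo} holds also under $\mathbb Q$, with a larger $C$. By H\"older's inequality,
\[\E_{\mathbb Q}[\Theta_\eps^4]\le\prod_I\big(\E_{\mathbb Q}[e^{4q_I\Theta_I}]\big)^{1/q_I}\le\exp\Big(C\sum_I|I|^{1/10}\Big)\le C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lsi}]
Let $t\le t_*$. Proposition \ref{cond} with $\psi=1$ shows that $\Theta_\eps^2$ is bounded in $L^2(\Omega)$. Moreover $\Theta_\eps\ge1$, and $X_\eps(t,x)\to X(t,x)$ in probability. Hence, for every bounded continuous $\psi\ge0$,
\begin{equation}\label{limit}
\limsup_{\eps\to0}\E\big[\Theta_\eps^2\psi(X_\eps(t,x))\big]\le C\,P(t)\psi(x).
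\end{equation}

The random variable $\Phi_\eps=\varphi(X_\eps(t,x))$ is continuously differentiable along the Cameron--Martin space. Its gradient is
\[\tau\mapsto\mathbf 1_{(0,t)}(\tau)\,\rho_\eps*\big(J_\eps(\tau,t)^*\D\varphi(X_\eps(t,x))\big),\]
which is square integrable. The Gaussian logarithmic Sobolev inequality \cite[Chapter 5]{Bog} gives
\[\Ent_\PP(\Phi_\eps^2)\le2t\,\E\big[\Theta_\eps^2\|\D\varphi(X_\eps(t,x))\|^2\big].\]
Letting $\eps\to0$ and using \eqref{limit}, we get \eqref{locLSI}.

Thus the law of $X(t_*,0)$ satisfies the logarithmic Sobolev inequality. By \eqref{two}, the density of $\nu$ with respect to this law is bounded above and below. So \eqref{LSI} follows from the Holley--Stroock perturbation lemma, and the Poincar\'e inequality follows by linearization (see \cite[Section 5.1]{BGL}).

To get \eqref{superLSI} we integrate \eqref{locLSI} with respect to $\nu$ and use $P(t)\varphi^2\le e^{Ct^{-\theta}}\int\varphi^2d\nu$.

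Finally, for smooth $x$ and $h$, the derivative of $\E[\varphi(X_\eps(t,x))]$ in the direction $h$ is bounded by $\|h\|\,\E[\Theta_\eps\|\D\varphi(X_\eps(t,x))\|]$. We integrate along the segment from $x$ to $x+h$ and use \eqref{limit}. This gives \eqref{BE} for smooth $x$, and by continuity for all $x\in\X$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{prop}\label{sharp}
Assume Hypotheses \ref{hyp0} and fix $L$. There is $c>0$ such that, for every small $t$, there are $x\in\X$ and a Borel set $E$ with
\[P(t)\mathbf 1_E(x)\ge\tfrac12,\qquad\nu(E)\le e^{-ct^{-\theta}}.\]
\end{prop}

\begin{proof}
Let $E$ be the set of $x\in\X$ whose first component has spatial mean at least $a$, where $a$ is large. Fix a small $s$, and decompose $\omega=\omega_0+g$ as in the proof of Proposition \ref{cond}, with $t_0=0$. By \eqref{en}, the mean of $X_\eps(2s,x)$ is at most $C(1+\varrho^{2/(m+1)})$ in modulus, for every $x$. Borell's inequality, the limit $\eps\to0$ and the invariance of $\nu$ give $\nu(E)\le e^{-ca^{m+1}}$.

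Now start $X_\eps$ from $S(0)+4a\mathbf e_1$, so that $u(0)=4a\mathbf e_1$. We rescale as in \eqref{zoom}, around the origin and with $\lambda=(4a)^{-1/\gamma}$. On $\Omega_0$ the rescaled coefficients have size at most $CK$, and $\hat u(0)=\mathbf e_1$. By \eqref{prod}, \eqref{schauder} and the contraction principle in $C_t\C^{13/10}$, we have $|\hat u-\mathbf e_1|\le1/4$ up to a time $c'$ independent of $a$ and $\eps$.

So on $\Omega_0$ the solution $S+Mu$ belongs to $E$ at time $t=c'(4a)^{1-m}$. The set $E$ is closed. The datum $S(0)$ is $\mathcal F_0$-measurable and converges in probability as $\eps\to0$. Hence $P(t)\mathbf 1_E(x)\ge1/2$ for some $x$. Finally, $a^{m+1}$ is a constant multiple of $t^{-\theta}$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Stochastic quantization}
If $n=1$, Hypotheses \ref{hyp1} only add to Hypotheses \ref{hyp0}(a) and (b) that the leading coefficient of $F$ is negative. For the $\Phi^4_3$ model, Theorem \ref{kernel} reads
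\[e^{-CL^3/t^2}\,\nu\le\PP(X(t,x)\in\cdot\,)\le e^{CL^3/t^2}\,\nu,\qquad x\in\X,\ t\in(0,1],\]
for every coupling constant and every mass. The constants in \eqref{har} do not depend on $L$. So \eqref{har} passes to weak limits as $L\to\infty$, also at low temperature.

\subsection{$O(n)$ models with non-symmetric coupling}
Let $F(u)=-|u|^2u+Bu$, where $B$ is any real $n\times n$ matrix. Then
\[\langle DF_3(u)w,w\rangle=-|u|^2|w|^2-2\langle u,w\rangle^2,\]
so all our results apply for $d=2$ and $d=3$. If $B$ is a multiple of the identity this is the $O(n)$ model. If $B$ is not symmetric, then $F$ is not a gradient.

\subsection{A complex Ginzburg--Landau equation}
Identify $\R^2$ with $\mathbb C$, and let $F(u)=-(1+i\beta)|u|^2u+zu$, with $\beta\in\R$ and $z\in\mathbb C$. For $\beta\ne0$ even the leading part is not a gradient. Since $\langle F_3(u),u\rangle=-|u|^4$, Theorems \ref{harnack} and \ref{kernel} hold for every $\beta$. Moreover
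\[\langle DF_3(1)w,w\rangle=-(3w_1^2+w_2^2+2\beta w_1w_2).\]
By rotation invariance and homogeneity, Theorem \ref{lsi} holds for $|\beta|<\sqrt3$.

\begin{thebibliography}{99}

\bibitem{ABBD} O. Abdelghani, R. Bauerschmidt, T. Bodineau, B. Dagallier, \emph{Log-Sobolev inequality for the sinh-Gordon model}, arXiv:2609.28091.

\bibitem{ABF} L. Angiuli, D. A. Bignamini, S. Ferrari, \emph{Harnack inequalities with power $p\in(1,+\infty)$ for transition semigroups in Hilbert spaces}, NoDEA 30 (2023).

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

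\bibitem{BB} R. Bauerschmidt, T. Bodineau, \emph{Log-Sobolev inequality for the continuum sine-Gordon model}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{BD} R. Bauerschmidt, B. Dagallier, \emph{Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{BF} D. A. Bignamini, S. Ferrari, \emph{On generators of transition semigroups associated to semilinear stochastic partial differential equations}, J. Math. Anal. Appl. 508 (2022).

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian measures}, Amer. Math. Soc., 1998.

\bibitem{BCCH} Y. Bruned, A. Chandra, I. Chevyrev, M. Hairer, \emph{Renormalising SPDEs in regularity structures}, J. Eur. Math. Soc. 23 (2021).

\bibitem{CLL} T. Cass, C. Litterer, T. Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. 41 (2013).

\bibitem{CC} R. Catellier, K. Chouk, \emph{Paracontrolled distributions and the 3-dimensional stochastic quantization equation}, Ann. Probab. 46 (2018).

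\bibitem{CG} I. Chevyrev, M. Gubinelli, \emph{Large field problem in coercive singular PDEs}, arXiv:2510.20716.

\bibitem{Cou} T. Coulhon, \emph{Dimension \`a l'infini d'un semi-groupe analytique}, Bull. Sci. Math. 114 (1990).

\bibitem{DD} G. Da Prato, A. Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. 31 (2003).

\bibitem{DRW} G. Da Prato, M. R\"ockner, F.-Y. Wang, \emph{Singular stochastic equations on Hilbert spaces: Harnack inequalities for their transition semigroups}, J. Funct. Anal. 257 (2009).

\bibitem{DHYZ} P. Duch, M. Hairer, J. Yi, W. Zhao, \emph{Ergodicity of infinite volume $\Phi^4_3$ at high temperature}, arXiv:2508.07776.

\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton Univ. Press, 1983.

\bibitem{H} M. Hairer, \emph{A theory of regularity structures}, Invent. Math. 198 (2014).

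\bibitem{HM} M. Hairer, J. Mattingly, \emph{The strong Feller property for singular stochastic PDEs}, Ann. Inst. H. Poincar\'e Probab. Statist. 54 (2018).

\bibitem{HS} M. Hairer, P. Sch\"onbauer, \emph{The support of singular stochastic partial differential equations}, Forum Math. Pi 10 (2022).

\bibitem{JP} A. Jagannath, N. Perkowski, \emph{A simple construction of the dynamical $\Phi^4_3$ model}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{KT} F. Kunick, P. Tsatsoulis, \emph{Gradient-type estimates for the dynamic $\varphi^4_2$-model}, arXiv:2202.11036.

\bibitem{MoW} A. Moinat, H. Weber, \emph{Space-time localisation for the dynamic $\Phi^4_3$ model}, Comm. Pure Appl. Math. 73 (2020).

\bibitem{MW} J.-C. Mourrat, H. Weber, \emph{The dynamic $\Phi^4_3$ model comes down from infinity}, Comm. Math. Phys. 356 (2017).

\bibitem{MWX} J.-C. Mourrat, H. Weber, W. Xu, \emph{Construction of $\Phi^4_3$ diagrams for pedestrians}, in: From particle systems to partial differential equations, Springer, 2017.

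\bibitem{Nag} H. Nagoji, \emph{Maximal dissipativity for the Dirichlet operator associated to the dynamical $\Phi^4$ model on the plane}, arXiv:2611.19677.

\bibitem{Radu} A. F. Radu, \emph{Log-Sobolev inequality for the sine-Gordon model in the subcritical regime}, arXiv:2611.01403.

\bibitem{TW} P. Tsatsoulis, H. Weber, \emph{Spectral gap for the stochastic quantization equation on the 2-dimensional torus}, Ann. Inst. H. Poincar\'e Probab. Statist. 54 (2018).

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997).

\bibitem{W11} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. 39 (2011).

\end{thebibliography}

\end{document}
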